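# On-Shell Fermi Acceleration Beyond Lorentz Symmetry: Exact Spectra and a Recoil Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the first- and second-order Fermi mechanisms for $\kappa$-Poincaré and Lorentz-violating kinematics, requiring that every collision leave the particle on its mass shell. The reflection rule used so far does not meet this requirement, and imposing it changes the predictions. If the clouds are rigid backgrounds, we obtain closed-form spectra for both mechanisms, for any low-energy index and to all orders in $E/\kappa$. For the index $-2$, the ten spectra previously found for different bases, signs and mechanisms reduce to one distribution, $N\propto\operatorname{csch}^2(E/2\kappa)$, which is the special relativistic power law in the classical-basis energy. If the clouds instead obey the $\kappa$-Poincaré conservation law, we solve the two-body collision exactly. A cloud of speed $U$ then recoils however heavy it is, and the spectra are cut off exponentially on energy scales no larger than $\kappa U^2/24$ (first order) and $\kappa U^2/2$ (second order).

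## I. Introduction

Several approaches to quantum gravity suggest that relativistic kinematics changes near an energy scale $\kappa$. The change may select a preferred frame, as in Lorentz invariance violation (LIV) [1], or respect a modified relativity principle, as in deformed special relativity (DSR) [2]. The standard model of the second kind is the $\kappa$-Poincaré algebra [3]. Its bicrossproduct basis deforms the mass shell, the boosts and the composition of momenta [4]. Its classical basis deforms only the multiparticle sector [5].

Cosmic rays are natural probes of these ideas [6], and any modification that affects their propagation should also act at their sources. There they are thought to gain energy by scattering on randomly moving clouds [7] or on the converging flows of a shock [8, 9].

Duarte and de Souza introduced a modified dispersion relation into both mechanisms and later added radiative losses [10]. Ferreira et al. [11] extended the analysis to deformed boosts and conservation laws. They considered five scenarios: the classical basis, and the bicrossproduct basis and LIV with either sign of $\ell=\kappa^{-1}$. For strong shocks they obtained five different spectra, which separate near $E\sim\kappa$. Their second-order equations were treated numerically and showed a suppression near $10^{-2}\kappa$.

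In Ref. [11] a reflection keeps the energy and replaces the momentum by its antipode. As we show below, the outgoing particle is then off shell. We therefore ask: *what do these kinematics predict when the collisions are solved on shell?*

In this paper we answer the question for two descriptions of the clouds.

1. **Rigid clouds**, which act as prescribed backgrounds. Both mechanisms are solvable in all five scenarios, Eqs. (23) and (34). For the index $-2$ considered in [11], the ten spectra coincide.
2. **Recoiling clouds**, whose momenta enter the deformed conservation law. The collision is given by the exact formula (20), and the spectra by Eqs. (30) and (37). They end at energies of order $\kappa U^2$, so the slowness of the flow amplifies the deformation.

Some ingredients are known. The momentum power law at shocks is classical [8, 9]. Kosiński and Maślanka found that inertial mass is bounded by half the deformation scale in a Galilean contraction of $\kappa$-Poincaré [12]. The ordering channels of a two-body process were studied for pair production in [13]. Once recoil is identified, the transport equations take forms familiar from Comptonization and synchrotron cooling [14–16], and we use the methods developed there.

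We set $c=1$ and neglect the mass of the accelerated particle. The spectra are exact solutions of the usual test-particle transport equations, which hold at leading order in the ratio of flow speed to particle speed. We do not model the fields or the propagation to Earth.

Sections II and III formulate the two mechanisms for general kinematics. Section IV solves the collisions. Sections V and VI derive the spectra, Section VII compares them, and Section VIII discusses the results.

## II. First order mechanism for general on-shell kinematics

### A. Particle balance at the shock

Consider an isotropic mass shell on which a particle of energy $E$ moves in the direction $\vec n$ with speed $v(E)$. By rotational covariance, its energy in a frame of small velocity $\vec U$ has the form

$$E'=E-\varpi(E)\,\vec U\cdot\vec n+O(U^2).\tag{1}$$

In the shock frame, gas enters with speed $u_1$ and leaves with speed $u_2=u_1/r$. We put $U=u_1-u_2$ and measure energies in the local frame of the gas. Collisions with rigid clouds do not change this energy. A crossing of the front at an angle $\theta$ raises it by $U\varpi|\cos\theta|$.

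Let $N(E)$ be the nearly isotropic number density per unit energy at the front. The number of particles carried upward through the energy $E$, per unit area and time, is

$$\Phi=\frac N2\int_{-1}^{1}v|\cos\theta|\;U\varpi|\cos\theta|\,d\cos\theta=\frac13Uv\varpi N.$$

No particles are lost far upstream. Downstream, the only bounded steady solution of the advection-diffusion equation is uniform, so particles leave at the rate $u_2N$. Number conservation above the injection energy then gives $d\Phi/dE=-u_2N$, as in the undeformed theory [17].

### B. The spectrum

Integrating this balance, we find

$$N\propto\frac1{v\varpi}\exp\left[-(s-1)\int\frac{dE}{v\varpi}\right],\qquad s=\frac{r+2}{r-1}.\tag{2}$$

In all five scenarios $\varpi$ equals the momentum $p$, and $v=dE/dp$. Therefore

$$N\,dE\propto p^{-s}\,dp.\tag{3}$$

As a check, $r=4$ and $p=E/\sqrt{1+\delta E^2}$ give $N\propto E^{-2}(1+\delta E^2)^{-1/2}$. This has the softening from $-2$ to $-3$ reported in [10].

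The first-order equation of [11] has the form $(\varpi\widetilde N)'=-\widetilde N/v$, with $\varpi$ determined by their energy gain. Its solution is $\widetilde N\propto vN$, the rate of shock crossings. To obtain the emitted spectrum one must still multiply by the escape probability $4u_2/v$. This factor matters whenever $v$ depends on the energy.

## III. Second order mechanism for general on-shell kinematics

We keep the statistical model of [11]. Each cloud is a mirror moving along its normal with speed $U$, and $\theta=0$ denotes a head-on encounter. Collisions occur at the rate $v/2L$, with angular weight $(1+U\cos\theta/v)\sin\theta\,d\theta$. Particles escape in a constant time $\tau$. With primes denoting $d/dE$, the steady Fokker-Planck equation above the injection energy is

$$J'=-\frac N\tau,\qquad J=AN-(DN)',\qquad A=\frac{v\langle\Delta E\rangle}{2L},\qquad D=\frac{v\langle\Delta E^2\rangle}{4L}.\tag{4}$$

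Every mirror collision considered below will have the form

$$\Delta E=2Up\cos\theta+\frac{2U^2p}{v}+\Delta_2+O(U^3),\qquad\langle\Delta_2\rangle=\frac23\beta U^2p^2,\tag{5}$$

where $\Delta_2$ is of second order and $\beta$ is a constant. Using $\langle\cos\theta\rangle=U/3v$ and $\langle\cos^2\theta\rangle=1/3$, we obtain

$$D=\frac\alpha4vp^2,\qquad A=\alpha p+\beta D,\qquad\alpha=\frac{4U^2}{3L}.$$

Define $s>1$ by $4/(\alpha\tau)=(s-1)(s+2)$, so that special relativity gives $N\propto E^{-s}$. The choice $\alpha\tau=1$ of [11] corresponds to $s=2$. In terms of $G=vp^2N$, the current is $J=\frac\alpha4(aG-G')$, and Eq. (4) becomes

$$G''-(aG)'=\frac{(s-1)(s+2)}{vp^2}\,G,\qquad a=\frac4{vp}+\beta.\tag{6}$$

This equation needs a boundary condition. We require that no particles be supplied from infinite energy. That is, we place an absorbing wall at an energy $E_m$ and let $E_m\to\infty$. Suppose two solutions satisfy $G_1/G_2\to0$ at infinity. The solution vanishing at the wall is $G_1-G_2\,G_1(E_m)/G_2(E_m)$, which tends to $G_1$. The physical spectrum is thus the subdominant solution, and it is unique up to normalization.

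## IV. Elastic collisions with deformed or violated Lorentz symmetry

### A. Bicrossproduct and classical bases

In the bicrossproduct basis, the Casimir and the composition law are [4, 18]

$$\mathcal C=\frac4{\ell^2}\sinh^2\frac{\ell E}2-e^{\ell E}p^2,\qquad p\oplus k=\left(E+k_0,\ \vec p+e^{-\ell E}\vec k\right).\tag{7}$$

On the massless shell,

$$p=\frac{1-e^{-\ell E}}\ell,\qquad v=e^{\ell E}=\frac1{1-\ell p},\qquad vp^2=\frac4{\ell^2}\sinh^2\frac{\ell E}2.\tag{8}$$

The classical basis [5] uses the variables $\vec P=e^{\ell E}\vec p$ and $\ell P_0=\sinh\ell E+\frac12\ell^2e^{\ell E}p^2$. They transform as an ordinary four-vector, and their composition law is the image of (7). For a massless particle,

$$P_0=P=\frac{e^{\ell E}-1}\ell,\qquad\frac1p=\frac1P+\ell.\tag{9}$$

Since $dE=e^{-\ell E}dP$, the linear boost of $P$ gives $\varpi=p$ in Eq. (1).

As in [11], the classical-basis scenario takes $P$ as the measured energy and has $v=1$. The LIV scenario keeps the shell (8) in the preferred frame and uses ordinary boosts. We label the bicrossproduct case by $\epsilon=1$ and LIV by $\epsilon=0$.

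### B. The antipode rule is off shell

The rule of [11] is $(E,\vec p)\mapsto(E,\ominus\vec p)$ in the frame of the cloud. Apply it to a massless particle at normal incidence on a mirror at rest. In the bicrossproduct basis $\ominus\vec p=-e^{\ell E}\vec p$, and in the classical basis $\ominus\vec P=-\vec P/(1+\ell P)$. The outgoing squared masses are, respectively,

$$e^{\ell E}p^2\left(1-e^{2\ell E}\right)\simeq-2\ell E^3,\qquad P^2-\frac{P^2}{(1+\ell P)^2}\simeq2\ell P^3.\tag{10}$$

Neither vanishes, and their signs are opposite. The antipode preserves the Casimir when it acts on all four components, but the rule applies it only to the spatial ones.

For LIV, ordinary boosts and a reversal of momentum conserve $E^2-p^2$. This quantity is strictly monotonic along the shell (8), so any collision that changes the energy also leaves the shell.

### C. Rigid clouds

A rigid mirror is a background that is static in its own frame and uniform along its surface. It conserves the energy and tangential momentum measured in that frame, and the mass shell fixes the outgoing normal momentum. No composition law is involved. We denote outgoing quantities by a star.

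#### 1. Lorentz violation

Let $p_\parallel=p\cos\theta$. Conservation of $E+Up_\parallel$ gives $\Delta E=U(p_\parallel-p_\parallel^*)$. The mean value theorem, applied to $E$ as a function of $p^2$, gives

$$\Delta E=\frac{\bar v}{2\bar p}\left(p_\parallel^{*2}-p_\parallel^2\right),$$

where $\bar p$ lies between $p$ and $p^*$, and $\bar v$ is the corresponding speed. The nontrivial solution is $p_\parallel^*=-p_\parallel-2U\bar p/\bar v$. Hence, for any isotropic dispersion relation,

$$\Delta E=2Up\cos\theta+\frac{2U^2p}v+O(U^3).\tag{11}$$

The off-shell rule gives $2U^2E$ in place of the second term.

#### 2. Deformed relativity

Here the shell is the same in every frame, so the mirror reverses the normal momentum in its rest frame. In the linear variables this is the ordinary Doppler reflection,

$$P^*=P\,\frac{1+2U\cos\theta+U^2}{1-U^2}.\tag{12}$$

In particular, the classical basis with rigid clouds is identical to special relativity.

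For the bicrossproduct energy, Eq. (9) gives $\ell\Delta E=\ln[1+\ell p(P^*/P-1)]$. Expanding, and using $p/v=p-\ell p^2$, we find

$$\Delta E=2Up\cos\theta+\frac{2U^2p}v+2\ell U^2p^2\sin^2\theta+O(U^3).\tag{13}$$

Both (11) and (13) have the form (5), with

$$\beta=2\epsilon\ell.\tag{14}$$

### D. Recoiling clouds

For the composition law to act, the momentum $k$ of the cloud must enter the collision. Let $M$ be the rest energy of the cloud, which an elastic collision preserves. Put

$$C=\cosh\ell M,\qquad S=\sinh\ell M,\qquad Z=e^{-\ell k_0},\qquad\vec Y=\ell\vec k.$$

The mass shell of the cloud is

$$Y^2=Z^2-2CZ+1.\tag{15}$$

Boosting it from rest to the velocity $\vec U$, with $\gamma=(1-U^2)^{-1/2}$, gives [18]

$$Z=\frac1{C+\gamma S},\qquad\vec Y=\ell\mu_U\vec U,\qquad\ell\mu_U\equiv\frac{\gamma S}{C+\gamma S}=1-CZ.\tag{16}$$

For $\ell<0$, positivity of $Z$ requires $U<\operatorname{sech}\ell M$, so a very heavy cloud cannot move. We therefore take $\ell>0$ for recoiling clouds. The group velocity $\gamma U(C+\gamma S)/(S+\gamma C)$ then lies between $U$ and $\gamma U$, so the two notions of speed agree for slow clouds.

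At $U=0$, $\mu_U$ reduces to

$$\mu=\frac\kappa2\left(1-e^{-2M/\kappa}\right)\le\frac\kappa2,\tag{17}$$

which has the form of the bounded mass found in [12].

#### 1. A bound on the energy gain

The momenta can be composed in either order before and after the collision, which gives four channels [13]. Energy is additive in all of them, and $k_0^*\ge M$. Thus, for every channel, angle and cloud mass,

$$\Delta E\le k_0-M=\kappa\ln\left[1+\ell\mu(\gamma-1)\right]\le\kappa\ln\frac{1+\gamma}2\simeq\frac{\kappa U^2}4.\tag{18}$$

The head-on gain $2U\kappa\sinh\ell E$ obtained in [11] exceeds this bound once $E\gtrsim\kappa U/8$. In that range it cannot come from any elastic collision obeying (7).

#### 2. Exact solution of the collision

Consider the channel $p\oplus k=p^*\oplus k^*$. With $z=e^{-\ell E}=1-\ell p$ and $\vec q=\ell(\vec p-\vec p^{\,*})$, the conservation laws read

$$z^*Z^*=zZ,\qquad z^*\vec Y^*=z\vec Y+\vec q.$$

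Multiply the final shell condition (15) by $z^{*2}$ and subtract $z^2$ times the initial one. Writing $\delta=z^*-z=\ell(p-p^*)$, we get

$$2z\,\vec Y\cdot\vec q+q^2=2z(1-CZ)\,\delta+\delta^2.\tag{19}$$

If $\chi$ is the deflection angle, then $q^2-\delta^2=2\ell^2pp^*(1-\cos\chi)$. Inserting (16) and dividing by $2\ell^2z\mu_Upp^*$ gives

$$\boxed{\ \frac{1-\vec U\cdot\vec n}{p^*}=\frac{1-\vec U\cdot\vec n^*}{p}+\frac{e^{\ell E}}{\mu_U}\,(1-\cos\chi)\ }\tag{20}$$

This deformed Compton formula is exact in $U$, $\ell E$ and $\ell M$. Its recoil term survives as $M\to\infty$, because $\mu_U\to\kappa\gamma/(1+\gamma)$.

Equation (20) shows that the particle gains energy precisely when $\vec U\cdot(\vec n^*-\vec n)>(P/\mu_U)(1-\cos\chi)$. Since $|\vec n^*-\vec n|=2\sin(\chi/2)$, a gain requires

$$P\sin\frac\chi2<\frac{\kappa\gamma U}{1+\gamma}.\tag{21}$$

Even an ultrarelativistic cloud cannot accelerate a particle with $P\ge\kappa$ by backscattering.

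For slow clouds, recoil competes with the systematic gain when $E/\mu=O(U^2)$. In that regime $p$, $P$ and $E$ agree up to relative corrections $O(U^2)$, and $v=1+O(U^2)$. Since $1/p=1/E+\ell/2+O(\ell^2E)$, Eq. (20) gives the same $\Delta E/E$ as ordinary Compton scattering on a target of mass $\mu$, up to $O(U^3)$. The resulting spectra therefore hold in both bases.

#### 3. The other channels

Let $\eta=1$ if the particle stands first in the initial composition and $\eta=0$ otherwise. Define $\eta^*$ in the same way for the final one. As $M\to\infty$ we have $Z\to0$, and Eqs. (7) and (15) become

$$\vec k^*-\vec k=\eta\,(\vec p-\ell p\vec k)-\eta^*(\vec p^{\,*}-\ell p^*\vec k^*),\qquad k_0-M=-\kappa\ln(1-\ell^2k^2).$$

Put $\vec d=\eta\vec n-\eta^*\vec n^*$ and use $2\ell\vec k=\vec U+O(U^3)$. For $\ell E=O(U^2)$, the expansion of $\Delta E=k_0-k_0^*$ is

$$\frac{\Delta E}E=-\vec U\cdot\vec d-\ell E\,d^2+\left[\tfrac12(\eta-\eta^*)U^2-\eta^*(\vec U\cdot\vec n^*)(\vec U\cdot\vec d)\right]+O(U^3).\tag{22}$$

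Only $\eta=\eta^*=1$ reproduces the ordinary Doppler shift $\vec U\cdot(\vec n^*-\vec n)$ of a heavy mirror at low energy. This selects the channel solved in (20), which we use unless stated otherwise.

## V. First order spectra beyond Lorentz symmetry

### A. Rigid clouds

Equations (3) and (8) give the same result for LIV and for the bicrossproduct basis. With the spectral index $\lambda=d\ln N/d\ln E$,

$$N^{(1)}\propto\frac{e^{-\ell E}}{|1-e^{-\ell E}|^{s}},\qquad\lambda^{(1)}=-\ell E-\frac{s\,\ell E}{e^{\ell E}-1}.\tag{23}$$

For a strong shock, $r=4$ and $s=2$. With $x=|\ell|E$, Eq. (23) becomes

$$\boxed{\ N\propto\operatorname{csch}^2\frac x2,\qquad\lambda=-x\coth\frac x2\ }\tag{24}$$

The sign of $\ell$ has disappeared. Moreover, Eq. (9) implies $dp/p^2=dP/P^2$. The distribution (24) is therefore the classical-basis spectrum $P^{-2}$ written in the other energy variable.

For $\ell>0$ the current $\Phi\propto p^{1-s}$ has a nonzero limit, so a small fraction of the particles never leaves the idealized shock. These particles produce the flat LIV curve of [11], and they are not emitted. For $\ell<0$ the diffusion approximation requires $v=e^{-x}\gg u_1$.

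### B. Recoiling clouds

#### 1. Transport equation

Now let the clouds carried by the gas recoil. By Section IV D, the collisions in the regime $E=O(\mu U^2)$ are Compton scatterings on cold targets of mass $\mu$. In the diffusion approximation, $f=N/E^2$ then obeys the equation of Blandford and Payne [14] at zero temperature:

$$u\,\partial_Xf=\partial_X\!\left(\frac{\partial_Xf}{3\nu}\right)+\frac E3\frac{du}{dX}\,\partial_Ef+\frac\nu{\mu E^2}\,\partial_E(E^4f).\tag{25}$$

Here $X$ is the coordinate along the flow, with the front at $X=0$. The quantity $\nu(X)$ is the collision rate weighted by $1-\cos\chi$, which we take to be independent of energy. The last term describes the mean loss rate $\nu E^2/\mu$ implied by (20).

Introduce $G=E^2N$ and

$$E_1=\frac{\mu U^2}{12},\qquad t=\frac{E_1}E,\qquad\zeta=\frac U2\int_0^X\nu\,dX,\qquad b=\frac{3u}U.$$

Then $b=b_1=s+2$ upstream and $b=b_2=s-1$ downstream. Multiplying (25) by $12E^4/(\nu U^2)$ gives

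$$\partial_tG+2b\,\partial_\zeta G=\partial_\zeta^2G+2\delta(\zeta)\,(t\partial_t+4)G.\tag{26}$$

The collision rate has dropped out.

We seek a solution that is continuous and bounded in $\zeta$ and vanishes at $t=0$. The last condition excludes a downward current from infinite energy. We take the injection energy to zero and allow at most power growth as $t\to\infty$.

#### 2. Particle spectrum

Equation (26) has the structure of the synchrotron-limited shock problem, and we solve it by a Laplace transform in $t$, as in [15]. Let $g(t)=G(0,t)$ have transform $\tilde g(\omega)$, and put $R_i=\sqrt{b_i^2+\omega}$. The bounded solutions are $\tilde g\,e^{(b_1+R_1)\zeta}$ upstream and $\tilde g\,e^{(b_2-R_2)\zeta}$ downstream.

The transform of $t\,dg/dt$ is $-dh/d\omega$, where $h=\omega\tilde g$. Since $b_1-b_2=3$ and $b_1+b_2=2s+1$, the jump condition at the front becomes

$$\frac\omega h\frac{dh}{d\omega}=\frac{5-R_1-R_2}2=2-s-\frac12\sum_{i=1}^2(R_i-b_i).\tag{27}$$

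Its solution is unique up to a factor:

$$\tilde g\propto\omega^{1-s}e^{-\Psi(\omega)},\qquad e^{-\Psi}=\prod_{i=1}^2\left(\frac{R_i+b_i}{2b_i}\right)^{b_i}e^{\,b_i-R_i}.\tag{28}$$

Indeed, $\Psi(0)=0$ and

$$\frac{d\Psi}{d\omega}=\sum_i\frac1{2(R_i+b_i)}=\sum_i\frac{R_i-b_i}{2\omega}.\tag{29}$$

Each $R_i+b_i$ is positive and has a completely monotone derivative, so its reciprocal is completely monotone. When $\Psi(0)=0$ and $d\Psi/d\omega$ is completely monotone, $e^{-\Psi}$ is the Laplace transform of a probability distribution on $[0,\infty)$ [19]. Let $\Theta$ have this distribution. The convolution theorem then gives the spectrum at the front:

$$\boxed{\ N^{(1)}\propto E^{-s}\;\mathbb E\!\left[\left(1-\Theta E/E_1\right)_+^{\,s-2}\right]\ }\tag{30}$$

Here $\mathbb E$ averages over $\Theta$, and the subscript $+$ restricts the average to positive arguments.

For $r\le4$, the factor multiplying $E^{-s}$ decreases monotonically from 1 to 0. For a strong shock it equals $\Pr(\Theta<E_1/E)$, and Eq. (29) gives $\mathbb E\,\Theta=5/16$. The spectrum thus bends at a few times $E_1$.

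To find the tail for $r\le4$, we use de Bruijn's Tauberian theorem [20]. If $g$ is nondecreasing, $g(0)=0$ and $-\ln\int e^{-\omega t}dg\sim2\sqrt\omega$ as $\omega\to\infty$, then $-\ln g(t)\sim1/t$ as $t\to0$. Here the integral is $h$, and (28) gives $-\ln h\sim2\sqrt\omega$. Hence

$$\ln N^{(1)}\sim-\frac E{E_1}\quad(E\gg E_1),\qquad E_1\le\frac{\kappa U^2}{24}.\tag{31}$$

By the same complete-monotonicity criterion, the downstream factor $e^{(b_2-R_2)\zeta}$ is also the transform of a probability distribution. Therefore $G(\zeta,t)\le g(t)$, and the downstream spectrum nowhere exceeds (30).

## VI. Second order spectra beyond Lorentz symmetry

### A. Rigid clouds

The classical basis gives $N\propto P^{-s}$, by Eq. (12). In the other four scenarios, Eq. (8) gives $1/(vp)=1/p-\ell$, so $a'=-4/(vp^2)$. Equation (6) reduces to

$$G''-aG'=\frac{(s-2)(s+3)}{vp^2}\,G.\tag{32}$$

#### 1. The index $-2$

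For $s=2$, two independent solutions are $G_1=1$ and $G_2=\int^Ep^4e^{2\epsilon\ell E}dE$. For $\ell>0$ the integrand stays bounded away from zero at large $E$. For $\ell<0$ it grows as $e^{(4-2\epsilon)x}$. In every case $G_2$ diverges, so the boundary condition selects $G_1$.

It follows that $N^{(2)}\propto1/(vp^2)$, which is exactly Eq. (24). **All five scenarios and both mechanisms give the distribution $dP/P^2$.**

This coincidence characterizes the dispersion relation. For a general shell, the strong-shock spectrum (3) corresponds to constant $G$. A constant solves (6) with $s=2$ if and only if $(1/vp)'=(1/p)'$. This is equivalent to $1/v=1-\ell p$ for some constant $\ell$. Among isotropic LIV dispersion relations, only the family (8), including its undeformed limit, makes the two spectra agree.

#### 2. Arbitrary index

Put $z=e^{-x}$, $\vartheta=z\,d/dz$ and

$$j=3-2(1-\epsilon)\operatorname{sgn}\ell.$$

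Thus $j=1$ for superluminal LIV, $j=5$ for subluminal LIV, and $j=3$ for the bicrossproduct basis with either sign. We have $a=|\ell|\,[\,j-1+4z/(1-z)]$, and Eq. (32) becomes

$$\vartheta^2G+\left(j-1+\frac{4z}{1-z}\right)\vartheta G=\frac{(s-2)(s+3)\,z}{(1-z)^2}\,G.$$

The substitution $G=(1-z)^{2-s}F$ yields the hypergeometric equation

$$\vartheta(\vartheta+j-1)F=z\,(\vartheta+2-s)(\vartheta+j-s-3)F.\tag{33}$$

Infinite energy corresponds to $z=0$. There one solution is regular, and the other diverges as $z^{1-j}$, or logarithmically if $j=1$. The physical spectrum is therefore

$$\boxed{\ N^{(2)}\propto\frac{z}{(1-z)^s}\;{}_2F_1(2-s,\ j-s-3;\ j;\ z)\ }\tag{34}$$

Euler's transformation rewrites this as $z(1-z)^{s+1}\,{}_2F_1(s+3,s+j-2;j;z)$, whose series has positive coefficients. The spectrum is thus positive for every $s>1$.

At $z=1$ the hypergeometric factor in (34) has the finite, nonzero value

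$$\frac{\Gamma(j)\,\Gamma(2s+1)}{\Gamma(s+3)\,\Gamma(s+j-2)}.$$

Hence $N^{(2)}\propto E^{-s}$ at low energy. At high energy $N^{(2)}\propto e^{-x}$ in all four scenarios, whatever the value of $s$.

For integer $s\ge2$ the series in (34) terminates. For example, $s=3$ gives $N^{(2)}\propto z\,[\,j+(6-j)z]/(1-z)^3$.

### B. Recoiling clouds

Take $E=O(\mu U^2)$, and let the outgoing direction be the specular one up to recoil corrections $O(E/\mu)$. Those corrections affect (20) only at third order. Since $1-\cos\chi=2\cos^2\theta+O(U)$,

$$\Delta E=2UE\cos\theta+2U^2E-\frac{2E^2}\mu\cos^2\theta+O(U^3E).\tag{35}$$

This is Eq. (5) with $p=E$, $v=1$ and $\beta=-1/E_2$, where

$$E_2=\mu U^2\le\frac{\kappa U^2}2.\tag{36}$$

With $w=E/E_2$, Eq. (6) becomes

$$w^2G_{ww}+(w^2-4w)\,G_w=(s-2)(s+3)\,G.$$

The substitution $G=w^{s+3}e^{-w}F$ gives Kummer's equation,

$$wF_{ww}+(2s+2-w)F_w-(s-1)F=0.$$

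For the solution regular at $w=0$, $G$ tends to a nonzero constant at infinity. For Tricomi's solution, $G\sim w^4e^{-w}$. The boundary condition selects the latter, and its integral representation gives

$$\boxed{\ N^{(2)}\propto E^{-s}e^{-w}\int_0^\infty y^{s-2}(w+y)^{s+2}e^{-y}\,dy\ }\tag{37}$$

For $s=2$ this is

$$N^{(2)}\propto E^{-2}e^{-w}\left(1+w+\frac{w^2}2+\frac{w^3}6+\frac{w^4}{24}\right).$$

These shapes are known from unsaturated Comptonization [16]. The deformation enters through the effective temperature $E_2$. In special relativity it would diverge with the mass of the clouds, whereas here it remains bounded.

For very heavy clouds, the bound (36) does not depend on the mirror geometry or on the choice of channel. Take any energy-independent mixture of channels and angles, with isotropic cloud velocities. The bracket in (22) contributes only to the part of $A$ that is linear in $E$. We again obtain $D\propto E^2$ and $A=\text{const}\times E-D/E_2$, now with

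$$E_2=\frac\kappa2\,\frac{\langle(\vec U\cdot\vec d)^2\rangle}{\langle d^2\rangle}\le\frac{\kappa U^2}2.\tag{38}$$

The equation remains of Kummer type, and its subdominant solution behaves as a power of $E$ times $e^{-E/E_2}$.

## VII. Comparison of the source spectra

Table I collects the results for the low-energy index $-2$.

**Table I.** Spectra for $s=2$, with $x=|\ell|E$. In the first row the measured energy is $P$. The last row gives the exponential factor of the tail for $M\gg\kappa$.

| Scenario | First-order tail in [11] | On shell, first order | On shell, second order |
|---|---|---|---|
| Classical basis, rigid | $P^{-3}$ | $P^{-2}$ | $P^{-2}$ |
| Bicrossproduct, $\ell>0$, rigid | $e^{-x}$ | $\operatorname{csch}^2(x/2)$ | $\operatorname{csch}^2(x/2)$ |
| Bicrossproduct, $\ell<0$, rigid | $e^{-3x}$ | $\operatorname{csch}^2(x/2)$ | $\operatorname{csch}^2(x/2)$ |
| LIV, $\ell>0$, rigid | constant | $\operatorname{csch}^2(x/2)$ | $\operatorname{csch}^2(x/2)$ |
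| LIV, $\ell<0$, rigid | $e^{-2x}$ | $\operatorname{csch}^2(x/2)$ | $\operatorname{csch}^2(x/2)$ |
| Either basis, $\ell>0$, recoiling | not treated | $e^{-24x/U^2}$ | $e^{-2x/U^2}$ |

For rigid clouds and $s=2$, the spectrum separates neither LIV from the bicrossproduct basis nor the two signs of $\ell$. It also has no linear correction, since (24) gives $E^2N\propto1-x^2/12+O(x^4)$.

At $x=10^{-2}$ this departure is below $10^{-5}$, so the early suppression found numerically in [11] does not occur. The second-order equations of that work have solutions behaving as $x^{-2}$ and $x^3$ at small $x$. Where a numerical solution leaves the first behavior depends on the admixture of the second, and no condition fixing that admixture is stated there.

The degeneracy is partly lifted for $s\neq2$. Expand (23), and insert $G\propto x^{2-s}(1+g_1x+\dots)$ in (32). Since $a/|\ell|=4/x+j-3+O(x)$, we find $g_1=(j-3)(s-2)/2s$. Up to $O(\ell^2E^2)$, the indices are

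$$\lambda^{(1)}=-s+\frac{s-2}2\,\ell E,\qquad\lambda^{(2)}=-s-(1-\epsilon)\,\frac{s-2}s\,\ell E.\tag{39}$$

A weak shock is sensitive to the sign of $\ell$. Only stochastic acceleration with $s\ne2$ distinguishes violation from deformation of the symmetry.

For recoiling clouds the relevant energies are much lower. A shock with $U=10^{-2}$ has $E_1\lesssim4\times10^{-6}\kappa$. The scale $\kappa=10^{15}$ eV, used in [11] to illustrate a mild softening in the classical basis, would give $E_1$ of a few GeV at most. Supernova remnants accelerate particles to about $10^{14}$ eV [21]. Requiring $E_1\gtrsim10^{13}$ eV gives the order-of-magnitude estimate $\kappa\gtrsim10^{18}$ eV under the recoil hypothesis, with no use of time delays. For Planckian $\kappa$ and $U=10^{-4}$, Eq. (36) gives $E_2\lesssim6\times10^{19}$ eV.

## VIII. Discussion

Imposing the mass shell makes both Fermi mechanisms solvable and shows which part of the kinematics controls the spectrum. With rigid clouds the composition law plays no role. Equations (23) and (34) then give the spectra for any low-energy index, and the ten cases studied in [11] reduce to one distribution. When the composition law acts on the cloud, its leading effect is recoil, which ends the spectrum at energies of order $\kappa U^2$.

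Which description applies to a real plasma is a form of the soccer-ball problem, and we have not settled it. Composite bodies may be governed by a deformation parameter reduced by their number of constituents [22], in which case the rigid description is the natural one. The estimate of $\kappa$ above therefore tests the hypothesis that a scattering center obeys (7) as a single body of fixed rest energy. It is not a bound on every realization of $\kappa$-Poincaré symmetry.

The collision formula (20) and the bounds (18) and (21) hold at any cloud speed, while the spectra assume slow flows and diffusive transport. Using (20) in the full angle-dependent transport equation would extend the spectra to relativistic shocks.

## References

1. D. Mattingly, Living Rev. Rel. **8**, 5 (2005).
2. G. Amelino-Camelia, Int. J. Mod. Phys. D **11**, 35 (2002).
3. J. Lukierski, H. Ruegg, A. Nowicki and V. N. Tolstoy, Phys. Lett. B **264**, 331 (1991).
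4. S. Majid and H. Ruegg, Phys. Lett. B **334**, 348 (1994).
5. A. Borowiec and A. Pachoł, J. Phys. A **43**, 045203 (2010).
6. A. Addazi et al., Prog. Part. Nucl. Phys. **125**, 103948 (2022).
7. E. Fermi, Phys. Rev. **75**, 1169 (1949).
8. A. R. Bell, Mon. Not. R. Astron. Soc. **182**, 147 and 443 (1978).
9. R. D. Blandford and J. P. Ostriker, Astrophys. J. **221**, L29 (1978).
10. M. Duarte and V. de Souza, JCAP **10**, 029 (2024), arXiv:2407.17254; and arXiv:2507.06766.
11. G. A. Ferreira, E. Aguiar, A. A. Araújo Filho, E. Otoniel, V. B. Bezerra and I. P. Lobo, "Fermi Acceleration Mechanisms Beyond Lorentz Symmetry," arXiv:2601.04961.
12. P. Kosiński and P. Maślanka, "Deformed Galilei symmetry," arXiv:math/9811142.
13. J. M. Carmona, J. L. Cortés, F. Rescic, M. A. Reyes and T. Terzić, JCAP **07**, 066 (2025), arXiv:2503.15203.
14. R. D. Blandford and D. G. Payne, Mon. Not. R. Astron. Soc. **194**, 1033 (1981).
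15. G. M. Webb, L. O'C. Drury and P. Biermann, Astron. Astrophys. **137**, 185 (1984).
16. S. L. Shapiro, A. P. Lightman and D. M. Eardley, Astrophys. J. **204**, 187 (1976); R. A. Sunyaev and L. G. Titarchuk, Astron. Astrophys. **86**, 121 (1980).
17. L. O'C. Drury, P. Duffy, D. Eichler and A. Mastichiadis, Astron. Astrophys. **347**, 370 (1999).
18. G. Gubitosi and F. Mercati, Class. Quant. Grav. **30**, 145002 (2013).
19. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XIII.4 and XIII.7.
20. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Theorem 4.12.9.
21. F. Aharonian et al. (H.E.S.S.), Astron. Astrophys. **464**, 235 (2007).
22. G. Amelino-Camelia, L. Freidel, J. Kowalski-Glikman and L. Smolin, Phys. Rev. D **84**, 087702 (2011).
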